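\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{rem}{Remark}
\newcommand{\upto}{,\ldots,}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\NF}{NF}
\numberwithin{equation}{section}

\title{\bf Computing Invariant Rings of Finite Groups\\
  by a Single Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent Kemper proved that the invariant ring of a finite group
  acting on a finitely generated algebra can be computed over every
  ground ring that admits Gr\"obner basis computations, for instance
  over $\ZZ$. We give a short proof in full generality, with zero
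  divisors allowed. One computes any generators of one elimination
  ideal, and their linear parts yield generating invariants. We also
  shorten the proof of Kemper's basic theorems on extended Derksen
  ideals by reading them off from a single linear map.
\end{abstract}

\section*{Introduction}

Let a finite group $G$ act on a finitely generated algebra $R$ over a
Noetherian ring $K$. Noether~\cite{Noether} showed that $R^G$ is
finitely generated, but her argument does not produce generators. When
$K$ is a field, algorithms were found by Kemper~\cite{Kemper96} for
linear actions and by Kamke~\cite{Kamke} for arbitrary $R$. The main
result of Kemper's paper~\cite{Kemper} is that \emph{generators of
  $R^G$ can be computed whenever $K$ is a Zacharias ring}, that is,
whenever linear equations over $K$ can be solved. The case of Laurent
polynomials over $\ZZ$ answers Problem~7 of Lorenz~\cite{Lorenz}.

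Two proofs are given in~\cite{Kemper}. The first applies to domains
only. It obtains a localization of $R^G$ from a Gr\"obner basis of the
Derksen ideal over $\Quot(R)$, and then removes the denominator by an
iteration. The second covers the general case and is the most direct
earlier proof known to us. It computes a presentation of $R$ as a
module over a polynomial ring, which takes a special monomial ordering
and a lemma on leading terms over rings. It then lifts the group action
to this presentation, computes a module of syzygies, and concludes by a
diagram chase.

The proof given here uses none of these steps. The only computation is
that of the kernel of one ring homomorphism. Any generating set of the
kernel will do, and correctness comes down to the product rule. The
only result we quote for this proof is the textbook algorithm for
elimination ideals, which~\cite{Kemper} uses as well. Our concern is
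the proof, and we make no claim about running times.

Several ingredients are old. The subalgebra from which we start is
Noether's. Viewing $R^G$ as the kernel of the module map
$c \mapsto (\sigma \cdot c - c)_\sigma$ is the approach
of~\cite{Kemper96} and of the second proof in~\cite{Kemper}, which is
the work closest to ours. Tag variables were used by Shannon and
Sweedler~\cite{SS}. Encoding a module in the linear part of an ideal is
familiar from Rees algebras and from Nagata's idealization (see Kreuzer
and Robbiano~\cite{KR}). The pattern of one elimination followed by a
substitution is that of Derksen's algorithm~\cite{Derksen}. What we add
is the choice of the ideal: the tag variables are attached to the
differences $\sigma \cdot c - c$, packed into linear forms, and not to
the module generators~$c$ themselves.

Section~\ref{sFinite} contains this proof.
Section~\ref{sDerksen}, which is independent of it, treats the theorems
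on arbitrary groups from~\cite[Section~1]{Kemper}. They are no longer
needed for finite groups, but they are the theoretical core of that
paper, so we prove them at full strength, too. The gain there is more
modest. The mechanism is still the one of M\"uller-Quade and
Beth~\cite{MQB}, Hubert and Kogan~\cite{HK}, and Kemper (see
also~\cite[Section~5]{Kemper24}), but working linearly over the
invariant field removes most of the verifications. The later sections
of~\cite{Kemper}, on algebraic groups, are not considered here.

All rings are commutative with~$1$, and groups act on $K$-algebras by
$K$-algebra automorphisms. An underlined letter denotes a tuple, as in
$K[\ul{t}] = K[t_1 \upto t_m]$.

\section{Finite groups} \label{sFinite}

We first describe generators of $R^G$ over an arbitrary ground ring,
and then observe that the description is an algorithm.

\begin{assumption} \label{aFinite}
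  $R = K[a_1 \upto a_n]$ is an algebra over a ring $K$, and $G$ is a
  finite group acting on $R$, with generators
  $\sigma_1 \upto \sigma_s$. We are given invariants
  $b_1 \upto b_m \in R^G$ and elements $c_1 \upto c_r$ that generate
  $R$ as a module over $B := K[b_1 \upto b_m]$.
\end{assumption}

Such elements can always be written down. \emph{Noether's choice} is to
take for $\ul{b}$ the coefficients of the polynomials
\[
\prod_{\sigma \in G} (T - \sigma \cdot a_i) \in R^G[T]
\qquad (i = 1 \upto n),
\]
and for $\ul{c}$ the products $a_1^{e_1} \cdots a_n^{e_n}$ with
$0 \le e_i < |G|$. These products generate $R$ over $B$ because each
$a_i$ is a root of a monic polynomial of degree $|G|$ over $B$.

\begin{defi} \label{dQ}
  Take indeterminates $t_1 \upto t_m$, $w_1 \upto w_r$, and
  $z_1 \upto z_s$.
  \begin{enumerate}
  \item[(a)] For $c \in R$ put
    $\delta(c) := \sum_{k=1}^s (\sigma_k \cdot c - c)\, z_k \in
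    R[\ul{z}]$.
  \item[(b)] Let $Q$ be the kernel of the homomorphism of $K$-algebras
    \[
    \Phi \colon K[\ul{t},\ul{w}] \to R[\ul{z}], \qquad
    t_i \mapsto b_i, \quad w_j \mapsto \delta(c_j).
    \]
  \item[(c)] For $h \in K[\ul{t},\ul{w}]$ define
    $h_0 \upto h_r \in K[\ul{t}]$ by
    \[
    h = h_0 + h_1 w_1 + \cdots + h_r w_r +
    (\text{terms of degree $\ge 2$ in $\ul{w}$}),
    \]
    and put
    $\lambda(h) := h_1(\ul{b})\, c_1 + \cdots + h_r(\ul{b})\, c_r \in
    R$.
  \end{enumerate}
\end{defi}

\begin{theorem}[Generating invariants] \label{tMain}
  Let Assumption~\ref{aFinite} hold, and let $S$ be any generating set
  of the ideal $Q$. Then $\lambda(S)$ generates $R^G$ as a
  $B$-module. Hence the $b_i$ and $\lambda(S)$ generate $R^G$ as a
  $K$-algebra.
\end{theorem}

\begin{proof}
  The map $\delta$ is $B$-linear, its kernel is $R^G$, and its values
  are linear forms in $\ul{z}$. So every $h \in K[\ul{t},\ul{w}]$
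  satisfies
  \[
  \Phi(h) = h_0(\ul{b}) + \delta\bigl(\lambda(h)\bigr) +
  (\text{terms of degree $\ge 2$ in $\ul{z}$}).
  \]
  For $h \in Q$, the parts of degree~$0$ and~$1$ give
  $h_0(\ul{b}) = 0$ and $\lambda(h) \in R^G$. For such an~$h$ and any
  $q \in K[\ul{t},\ul{w}]$, the product rule
  $(q h)_j = q_0 h_j + h_0 q_j$ (for $j \ge 1$) therefore yields
  $\lambda(q h) = q_0(\ul{b})\, \lambda(h)$. Since $\lambda$ is
  additive, it follows that
  \[
  \lambda(Q) \subseteq \sum_{h \in S} B\, \lambda(h) \subseteq R^G.
  \]
  Conversely, write $c \in R^G$ as $c = \sum_j p_j(\ul{b})\, c_j$ with
  $p_j \in K[\ul{t}]$, and set $p := \sum_j p_j w_j$. Then
  $\Phi(p) = \delta(c) = 0$, so $c = \lambda(p) \in \lambda(Q)$.
\end{proof}

A \textbf{Zacharias ring} is a Noetherian ring $K$ with effective
arithmetic in which all solutions of a linear equation
$\alpha_1 \xi_1 + \cdots + \alpha_l \xi_l = \beta$ can be computed. This
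means that one can decide solvability, find a solution if there is one,
and find generators for the solutions of the homogeneous equation. We
quote the following fact from Adams and
Loustaunau~\cite[Algorithm~4.2.1 and Theorem~4.3.6]{AL}.

\begin{quote}
  \emph{Elimination.} If $K$ is a Zacharias ring, there is an algorithm
  that takes finitely many generators of an ideal $J$ in a polynomial
  ring $K[\ul{u},\ul{v}]$ and returns finitely many generators of
  $J \cap K[\ul{v}]$.
\end{quote}

The main result of~\cite{Kemper} is now established by the following
algorithm.

\begin{alg}[Invariants of a finite group by one elimination]
  \label{aMain} \mbox{}
  \begin{description}
  \item[Input:] A Zacharias ring $K$, generators of an arbitrary ideal
    $I \subseteq K[x_1 \upto x_n]$, and a finite group $G$ of
    automorphisms of $R := K[\ul{x}]/I$. Each automorphism is given by
    polynomials representing the images of the $a_i := x_i + I$.
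  \item[Output:] Finitely many generators of the $K$-algebra $R^G$.
  \end{description}
  \begin{enumerate}
  \item[(1)] Take Noether's choice of $\ul{b}$ and $\ul{c}$, or any
    other choice satisfying Assumption~\ref{aFinite}. Let
    $f_i \in K[\ul{x}]$ represent $b_i$, and let
    $d_j \in K[\ul{x},\ul{z}]$ represent $\delta(c_j)$.
  \item[(2)] Let $J \subseteq K[\ul{x},\ul{z},\ul{t},\ul{w}]$ be the
    ideal generated by $I$, the $t_i - f_i$, and the $w_j - d_j$.
    Compute a finite generating set $S$ of $J \cap K[\ul{t},\ul{w}]$.
  \item[(3)] Return $b_1 \upto b_m$ and the $\lambda(h)$ with
    $h \in S$.
  \end{enumerate}
\end{alg}

\begin{proof}[Proof of correctness of Algorithm~\ref{aMain}]
  Steps~(1) and~(3) need only polynomial arithmetic, and step~(2) is
  one elimination. Substituting $t_i \mapsto f_i$ and
  $w_j \mapsto d_j$ and then reducing modulo $I$ is a homomorphism
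  $K[\ul{x},\ul{z},\ul{t},\ul{w}] \to R[\ul{z}]$ with kernel $J$. It
  restricts to $\Phi$, so $J \cap K[\ul{t},\ul{w}] = Q$ and
  Theorem~\ref{tMain} applies.
\end{proof}

Multiplicative invariants are the case $K = \ZZ$ and
$I = (x_1 x_1' - 1 \upto x_n x_n' - 1) \subseteq \ZZ[\ul{x},\ul{x}']$.

\begin{rem}
  The general algorithm of~\cite{Kemper} begins with a similar ideal,
  in which $w_j$ stands for $c_j$. The linear part of a relation among
  the $c_j$ need not be a relation, so the linear relations have to be
  extracted by means of a special ordering, and the group action is
  still to be dealt with afterwards. Letting $w_j$ stand for
  $\delta(c_j)$ settles both matters. The $z_k$ make $Q$ homogeneous in
  $\ul{w}$, and a linear relation already describes an invariant.
\end{rem}

The following example is computed with MAGMA
in~\cite[Section~2]{Kemper}. It can now be done by hand.

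\begin{ex}
  Let $R = \ZZ[x_1,x_2]/(x_1^2 - x_2^2) = \ZZ[a_1,a_2]$, and let $G$ be
  generated by the interchange of $a_1$ and $a_2$. Take
  $b_1 = a_1 + a_2$, $b_2 = a_1 a_2$, $c_1 = 1$, and $c_2 = a_1$. Then
  $\delta(c_1) = 0$ and $\delta(c_2) = (a_2 - a_1) z$. The two
  substitutions $(a_1,a_2) \mapsto (x,\pm x)$ embed $R$ into
  $\ZZ[x] \times \ZZ[x]$. Composed with $\Phi$, they send
  $(t_1,t_2,w_1,w_2)$ to $(2x,x^2,0,0)$ and to $(0,-x^2,0,-2xz)$. Hence
  \[
  Q = (w_1,\, w_2,\, t_1^2 - 4 t_2) \cap (w_1,\, t_1) =
  \bigl(w_1,\ t_1 w_2,\ t_1 (t_1^2 - 4 t_2)\bigr),
  \]
  where the second equality holds because the first ideal is prime and
  does not contain~$t_1$. The map $\lambda$ sends the three generators
  to $1$, $b_1 a_1 = a_1^2 + b_2$, and $0$. So
  $R^G = \ZZ[a_1 + a_2,\ a_1 a_2,\ a_1^2]$.
\end{ex}

\section{Extended Derksen ideals} \label{sDerksen}

From now on $G$ may be infinite. The notions and theorems of this
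section are those of~\cite[Section~1]{Kemper}.

\begin{assumption} \label{aDerksen}
  A group $G$ acts on a field $L$, and $K$ is a subring of $L^G$. The
  subalgebra $R = K[a_1 \upto a_n]$ is $G$-stable and has $L$ as its
  field of fractions. We let $G$ act on
  $L[\ul{y}] = L[y_1 \upto y_n]$ through the coefficients. $E$ is an
  \textbf{extended Derksen ideal}, that is, a proper $G$-stable ideal
  of $L[\ul{y}]$ containing
  \[
  D := \bigl\{f \in L[\ul{y}] \mid f(\sigma \cdot \ul{a}) = 0
  \text{ for all } \sigma \in G\bigr\}.
  \]
  Finally, $\mathcal{G}$ is the reduced Gr\"obner basis of $E$ for some
  monomial ordering, and $A$ is the $K$-algebra generated by the
  coefficients occurring in $\mathcal{G}$.
\end{assumption}

With $I := \{f(\ul{a}) \mid f \in K[\ul{y}] \cap E\}$, the ideal $E$ is
\textbf{tamely extended} if $\bigcap_{\sigma \in G} \sigma \cdot I$ is
nilpotent, which in the domain $R$ means zero. For $0 \ne u \in R^G$ we
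write $R_u := R[u^{-1}]$ and $R^G_u := R^G[u^{-1}] = R_u \cap L^G$.

We need the basic properties of normal forms over a field
(see~\cite[Chapters~1 and~2]{AL}). Let $V$ be the $L$-span of the
monomials that are not leading monomials of elements of $E$. Then
$L[\ul{y}] = E \oplus V$, and the projection $\NF$ onto $V$ is the
remainder on division by $\mathcal{G}$. An element of $\mathcal{G}$
with leading monomial~$\mu$ equals $\mu - \NF(\mu)$. As $E$ is proper,
$1 \in V$.

\begin{theorem}[Invariant field] \label{tField}
  If $E$ is tamely extended, then $L^G = \Quot(A)$.
\end{theorem}

\begin{theorem}[Localization] \label{tLocal}
  The inclusions $R^G \subseteq A \subseteq L^G$ hold. If
  $A \subseteq R_u$ with $0 \ne u \in R^G$, then $R^G_u = A_u$.
\end{theorem}

\begin{theorem}[Invariantization] \label{tInv}
  The rule $f(\ul{a}) \mapsto \NF(f)(0 \upto 0)$, for
  $f \in K[\ul{y}]$, defines an $R^G$-linear map
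  $\varphi \colon R \to A$ that fixes $R^G$ pointwise. If
  $R^G_u = A_u$, then $\varphi$ has a unique extension to an
  $R^G_u$-linear projection of $R_u$ onto $R^G_u$, which is therefore a
  direct summand of $R_u$.
\end{theorem}

The idea is to define the normal form not just on $R$, but on the
larger ring $L^G[\ul{a}] \subseteq L$, where all invariants are
scalars.

\begin{proof}[Proof of Theorems~\ref{tField}, \ref{tLocal},
  and~\ref{tInv}]
  Put $F := L^G$. Since $E$ and $V$ are $G$-stable, $\NF$ commutes with
  $G$ and so maps $F[\ul{y}]$ into itself. In particular each
  $\mu - \NF(\mu)$ lies in $F[\ul{y}]$, whence $A \subseteq F$. If
  $f \in F[\ul{y}]$ vanishes at $\ul{a}$, then it vanishes at every
  $\sigma \cdot \ul{a}$, so $f \in E$. Therefore
  \[
  \pi \colon F[\ul{a}] \to F[\ul{y}], \qquad
  f(\ul{a}) \mapsto \NF(f) \quad (f \in F[\ul{y}])
  \]
  is a well-defined $F$-linear map. It fixes~$1$, and hence all of $F$.
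  Moreover $\pi(R) \subseteq A[\ul{y}]$, since division by monic
  polynomials from $A[\ul{y}]$ never leaves $A[\ul{y}]$.

  Now $R^G = \pi(R^G) \subseteq F \cap A[\ul{y}] = A$. If
  $A \subseteq R_u$, then
  $A_u \subseteq R_u \cap F = R_u^G \subseteq A_u$. This proves
  Theorem~\ref{tLocal}.

  The constant term of $\pi$ is an $F$-linear projection
  $F[\ul{a}] \to F$. Its restrictions $R \to A$ and $R_u \to A_u$ are
  the maps of Theorem~\ref{tInv}. The extension is unique because $R$
  generates $R_u$ as an $R_u^G$-module.

  For Theorem~\ref{tField}, let $b \in F$ and choose $0 \ne d \in R$
  with $b d \in R$. Every $\sigma \cdot d$ is another such choice, so
  by tameness we may assume $d \notin I$. Then $\pi(d) \ne 0$, and
  comparing a coefficient in $\pi(b d) = b\, \pi(d)$ exhibits~$b$ as a
  quotient of two elements of $A$.
\end{proof}

The proof shows in addition that $\varphi$ always extends to an
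$L^G$-linear projection $L^G[\ul{a}] \to L^G$, whether or not a
suitable~$u$ exists.

For completeness we include the two remaining theorems
of~\cite[Section~1]{Kemper}. Their proofs are Kemper's, in condensed
form. Let $\psi \colon K[\ul{t}] \to L^G$ be a homomorphism of
$K$-algebras whose image contains $A$, and extend it by
$y_i \mapsto y_i$. Let $\mathcal{G}_t \subseteq K[\ul{t},\ul{y}]$ be
obtained by lifting the coefficients of $\mathcal{G}$, with leading
coefficients lifted to~$1$.

\begin{theorem}[Rewriting]
  Let $f \in K[\ul{y}]$, and let $g$ be a remainder of~$f$ on division
  by $\mathcal{G}_t$ over $K[\ul{t}]$. Then $f(\ul{a})$ is invariant if
  and only if $f(\ul{a}) = \psi\bigl(g(\ul{t},0 \upto 0)\bigr)$.
\end{theorem}

\begin{proof}
  We have $\psi(g) \in V$ and $f - \psi(g) \in E$, so the right hand
  side is $\varphi(f(\ul{a}))$. The map $\varphi$ fixes $R^G$ and has
  invariant values, so its fixed points are exactly the invariants.
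\end{proof}

\begin{theorem}[Removing the denominator]
  Let $B_0 \subseteq R^G$ be a finitely generated subalgebra with
  $(B_0)_u = R^G_u$, where $0 \ne u \in B_0$, and put
  $B_{k+1} := K[u^{-1} B_k \cap R]$. Then the $B_k$ form an ascending
  chain with union $R^G$, and they are finitely generated if $K$ is
  Noetherian. An equality $B_k = B_{k+1}$ implies $B_k = R^G$, and such
  an equality occurs if $R^G$ is finitely generated.
\end{theorem}

\begin{proof}
  By induction, $u \in B_k \subseteq B_{k+1} \subseteq R^G$. For
  $b \in R^G$ we have $u^k b \in B_0$ for some~$k$, hence
  $u^{k-1} b \in B_1$ and eventually $b \in B_k$. So the union is
  $R^G$. The last two claims follow, since the chain is constant after
  its first repetition and every finite subset of $R^G$ lies in some
  $B_k$. If $K$ is Noetherian and $B_k$ is finitely generated, then the
  submodule $u^{-1} B_k \cap R$ of $u^{-1} B_k \cong B_k$ has finitely
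  many generators, and these generate $B_{k+1}$ as a $B_k$-algebra.
\end{proof}

\end{document}
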